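\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Xd}{X_{\rm div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A discontinuous Galerkin method of arbitrary order through the surface and phase boundaries of magnetized neutron stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
High-order methods lose accuracy at the surface of a neutron star and at first-order phase transitions, where the density has a kink or a jump. We construct a fully discrete discontinuous Galerkin method for general relativistic magnetohydrodynamics that resolves these features inside the elements of a fixed Cartesian grid. It applies to cold, causal equations of state on stationary spacetimes and uses no limiter, troubled-cell indicator, or atmosphere. We prove that every time step has a solution, that all states are physical, that baryon mass is conserved, and that energy does not increase. For flows that are regular up to their interfaces, polynomials of degree $N$ give convergence of order $N$ over the whole domain, even across density jumps. In contrast, a piecewise polynomial density, such as that of the discontinuous Galerkin-finite-difference hybrid method, is at best second-order accurate for a $\Gamma=2$ polytrope and first-order accurate for a self-bound star. A magnetized TOV star stays near equilibrium for all time at every resolution. All results are analytical.
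\end{abstract}

\maketitle

\section{Introduction}

Models of magnetars and neutron-star mergers require accurate solutions of the equations of general relativistic magnetohydrodynamics (GRMHD). Discontinuous Galerkin (DG) methods are attractive for this task because their order can be raised at will. A star, however, has a surface. There the density vanishes like a power of the depth or, for self-bound matter, jumps to zero. A hybrid star has further jumps in its interior.

Deppe \textit{et al.}~\cite{Deppe} compared five ways of stabilizing DG and presented the first DG evolution of a magnetized Tolman-Oppenheimer-Volkoff (TOV) star. Their test used a cold polytrope on a fixed spacetime. Only a hybrid of DG and finite differences (FD)~\cite{Hybrid} was robust without tuning. They left open how a polynomial basis could resolve a discontinuity within an element.

The hybrid method has since gained a positivity-preserving adaptive-order fallback~\cite{PPAO} and has been applied to binary mergers~\cite{BNS}. Stars have also been evolved with a compact finite-volume hybrid~\cite{Adhikari}, with artificial viscosity~\cite{Tichy}, and in exact vacuum with a well-balanced scheme~\cite{Dumbser}. Surface tracking has reached seventh order in experiments, but for an unmagnetized star in one spatial dimension~\cite{WS}; see also~\cite{Marshall}. On the rigorous side, there are constraint-preserving DG methods for special relativistic MHD~\cite{WuShu}, fully discrete entropy-stable methods for relativistic hydrodynamics~\cite{XuWu}, and high-order error estimates for smooth solutions of hyperbolic systems~\cite{ZhangShu,ChenLiuShu}. None of these works proves convergence through a stellar surface.

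In this paper we expand the redshifted enthalpy and the velocity in polynomials, and obtain the density pointwise from the equation of state. These variables can be smooth where the density is not. The surface and the phase boundaries then appear as level sets of the enthalpy inside the elements. Our main result, Theorem~\ref{thm:error}, is that with polynomials of degree $N$ and time step $\Delta t\propto\Delta x$, \emph{every} solution of the discrete equations satisfies
\begin{equation}
\|\rho-\rho_{\rm exact}\|_{L^1}+\|B-B_{\rm exact}\|_{L^2}=\mathcal O(\Delta x^N)
\end{equation}
as long as the exact flow is regular up to its interfaces. The interfaces may move, the density may jump across them, and the star may have a force-free exterior field. No bound on the numerical solution is assumed. Theorem~\ref{thm:barrier} shows that a piecewise polynomial density cannot achieve such a rate. To our knowledge this is the first high-order error estimate for GRMHD with a free surface, and the first for a fixed-grid GRMHD method across a density jump.

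Several ingredients are known. Dual variables go back to Godunov~\cite{Godunov}, and in relativistic MHD to Ruggeri and Strumia~\cite{RS}. Their use in Galerkin methods and the associated flux condition are from~\cite{HFM,HM,Tadmor}. Casulli~\cite{Casulli} treats shallow-water shorelines through a nonlinear relation between water level and volume, which is analogous to our treatment of the surface. We use the relative energy method~\cite{Dafermos}, which has been applied to Newtonian flows with vacuum in~\cite{GJW}. The new ingredients are estimates that hold across density jumps in relativity, a compatible discretization of the Lorentz force, and a time step that controls the average energy during the step as well as the final energy.

Section~\ref{sec:eq} gives the equations in dual variables. Section~\ref{sec:methods} defines the method. Section~\ref{sec:results} proves its properties and applies them to the TOV star.

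\section{Equations of GRMHD}
\label{sec:eq}

We work on a periodic cube $\Omega$ with a time-independent metric
\begin{equation}
ds^2=-\alpha^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad g_{tt}<0,
\end{equation}
whose first derivatives are Lipschitz. This includes a TOV metric in isotropic coordinates, modified near the edge of the box. Indices $a,b$ are spacetime indices and $i,j$ are spatial. Dot and cross products of three-component objects are Euclidean in the grid coordinates. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm.

\subsection{Equation of state}

A cold equation of state gives the rest-mass density $\rho$ as a function of the specific enthalpy $h$. We normalize $h=1$ at zero pressure, set $\rho=0$ for all $h<1$, and put $p(h)=\int_1^h\rho$. We make two assumptions.
\begin{itemize}
\item[(E1)] For $h>1$, the ratio $\rho/h$ is positive and nondecreasing. This says that the sound speed is at most one.
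\item[(E2)] There are finitely many breakpoints $1=h_0<\dots<h_L$. On each interval they cut out of $(1,\infty)$, $\rho$ is $C^{1,1}$ up to the finite endpoints. The first interval is an exception: there $\rho=(h-1)^\nu\varrho(h)$, with $\varrho$ positive and $C^{1,1}$, and $\nu=0$ or $\nu\ge1$.
\end{itemize}
The density may jump at a breakpoint. At such a value of $h$, any density between the one-sided limits is allowed (a mixed phase). The polytrope $p=K\rho^2$ of~\cite{Deppe} has $\rho=(h-1)_+/2K$, so $\nu=1$. Self-bound quark matter has $\nu=0$.

We also regard $h$ and $p$ as continuous functions of $\rho>0$. The derivative $\kappa=dp/d\rho$ vanishes in a mixed phase and equals $\rho/\rho'(h)$ elsewhere. By (E1) and (E2), $\kappa$ is Lipschitz in $h$ on bounded parts of each interval. Its limit from above at $h_l$ is positive unless $l=0$ and $\nu\ge1$, when it is zero. Also $p\le\rho h/2$.

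\subsection{Fluid}

Let $u^a$ be the 4-velocity and $T^{ab}=\rho hu^au^b+pg^{ab}$ the fluid stress tensor. Our variables are $V=(\mu,v^i)$, where
\begin{equation}
v^i=\frac{u^i}{u^t},\qquad \mu=\sigma h,\qquad
\sigma^2=(u^t)^{-2}=\alpha^2-\gamma_{ij}(v^i+\beta^i)(v^j+\beta^j).
\label{eq:dual}
\end{equation}
Any real $\mu$ and any $v$ with $\sigma^2>0$ give a physical state, possibly vacuum. Put $w^a=(1,v^i)=\sigma u^a$ and
\begin{equation}
P=\sqrt{-g}\,p,\qquad F^a=\sqrt{-g}\,(\rho u^a,\,T^a{}_j),\qquad
S_j=\tfrac12\sqrt{-g}\,T^{ab}\partial_jg_{ab}.
\end{equation}
The conserved variables are $U=F^t$, with first component $D=\sqrt{-g}\rho u^t$. The fluid equations are $\partial_aF^a=(0,S+f)$, where $f$ is the Lorentz force density.

The analysis compares two states, the second marked by a bar. Define
\begin{equation}
W=-u_a\bar u^a,\quad
\cJ^a=(\bar p-p)\bar u^a+\rho(hW-\bar h)u^a,\quad
\eta=-\bar u_a\cJ^a,\quad
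Q=\bar p-p-\rho(\bar h-h).
\end{equation}
Since $\mu\rho u^a+T^a{}_bw^b=pw^a$, substitution gives
\begin{equation}
\bar P\bar w^a-Pw^a-F^a\cdot(\bar V-V)=\sqrt{-g}\,\bar\sigma\cJ^a.
\label{eq:bregman}
\end{equation}

\begin{lemma}\label{lem:J}
The vector $\cJ^a$ is future-directed causal or zero. If $\bar h\ge0$, then
\begin{equation}
\eta\ge\tfrac12Q\ge0,\qquad
\eta\ge\frac{\rho}{2h}(hW-\bar h)^2+\tfrac12\rho h(W^2-1),
\label{eq:eta}
\end{equation}
where terms containing $\rho$ are dropped in vacuum.
\end{lemma}

\begin{proof}
If $\rho=0$ then $\cJ^a=\bar p\bar u^a$ and the claims are immediate. Otherwise $h\ge1$. Write $W=\cosh\zeta$. The null components of $\cJ$ in the plane of $u$ and $\bar u$ are
\begin{equation}
\bar p-p+\rho(hW-\bar h)e^{\pm\zeta}=Q_2+\frac{\rho}{2h}(he^{\pm\zeta}-\bar h)^2,
\qquad Q_2=\bar p-p-\frac{\rho}{2h}(\bar h^2-h^2).
\end{equation}
By (E1), $p$ is a convex function of $h^2$ for $h\ge0$. Hence $Q_2\ge0$ when $\bar h\ge0$. If $\bar h<0$, the left side is at least its value at $\bar h=0$. This proves causality.

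Averaging the two components gives $\eta=Q_2+(\rho/2h)[(hW-\bar h)^2+h^2(W^2-1)]$. Finally, $Q=Q_2+(\rho/2h)(h-\bar h)^2$, and $(h-\bar h)^2$ is at most twice the square bracket.
\end{proof}

Thus $P$ is convex in $V$, with subgradient $U$. Taking $\bar V=0$ shows that the Killing energy density satisfies
\begin{equation}
\mathfrak e:=U\cdot V-P=-\sqrt{-g}\,T^t{}_t\ge c\,\rho h(u^t)^2,\qquad c>0.
\label{eq:efl}
\end{equation}

We need one more identity. For a differentiable field $\bar V$, put
\begin{equation}
\dot h=\bar u^a\nabla_a\bar h,\quad \Theta=\nabla_a\bar u^a,\quad
a_b=\bar u^a\nabla_a\bar u_b,\quad R_b=\nabla_b\bar h+\dot h\bar u_b+\bar ha_b,
\end{equation}
and split $u^a=W\bar u^a+z^a$, so that $|z|^2=W^2-1$. Because $\partial_t$ is a Killing vector, the left side of the next equation equals $\rho u^a\nabla_a\bar\mu+T^{ab}\nabla_a\bar w_b$. Expanding $\bar\mu=\bar\sigma\bar h$ and $\bar w=\bar\sigma\bar u$ gives
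\begin{align}
\frac{F^a\cdot\partial_a\bar V+S\cdot\bar v}{\sqrt{-g}}
={}&(\bar p\bar u^a-\cJ^a)\nabla_a\bar\sigma\notag\\
&+\bar\sigma\left[\rho W\dot h+p\Theta+\rho z^bR_b+\rho(hW-\bar h)z^ba_b+\rho hz^az^b\nabla_a\bar u_b\right].
\label{eq:master}
\end{align}
When the two states coincide, this reduces to
\begin{equation}
F^a\cdot\partial_aV+S\cdot v=\partial_a(Pw^a)\quad\text{almost everywhere}.
\label{eq:chain}
\end{equation}
Mixed phases cause no difficulty here, since $\nabla h=0$ almost everywhere on a level set of $h$.

\subsection{Electromagnetic field}

Let $Z=(E,B)$ be the Eulerian electric and magnetic fields multiplied by $\sqrt\gamma$. Following~\cite{Komissarov}, define
\begin{equation}
e_i=\frac{\alpha\gamma_{ij}}{\sqrt\gamma}E^j+(\beta\times B)_i,\qquad
H_i=\frac{\alpha\gamma_{ij}}{\sqrt\gamma}B^j-(\beta\times E)_i.
\end{equation}
We abbreviate this as $(e,H)=\CC Z$, with $\CC$ a symmetric matrix. The energy density is $\frac12Z\cdot\CC Z$ and the momentum density is $E\times B$. The quadratic form $\frac12Z\cdot\CC Z-v\cdot(E\times B)$ is positive definite whenever $\sigma^2>0$.

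Maxwell's equations and the ideal MHD condition are
\begin{equation}
\partial_tB=-\nabla\times e,\quad \nabla\cdot B=0,\quad
J=\nabla\times H-\partial_tE,\quad q=\nabla\cdot E,\quad e=B\times v.
\end{equation}
With $j=J-qv$, the force is $f=qe+J\times B=j\times B$. Therefore
\begin{equation}
f+\partial_t(E\times B)=e\,\nabla\cdot E+(\nabla\times e)\times E+(\nabla\times H)\times B.
\label{eq:force}
\end{equation}

\section{Methods}
\label{sec:methods}

\subsection{The discontinuous Galerkin method}

Divide $\Omega$ into cubes of side $\Delta x$. Let $X$ be the space of functions that are polynomials of degree at most $N\ge1$ in each coordinate on each cube. On a face with normal $n$, let $\jump{\psi}=\psi^+-\psi^-$, with $n$ pointing to the $+$ side. All integrals are taken exactly.

Let $\dd_i$ be the $L^2$ projection onto $X$ followed by the central-flux DG derivative. For $f,\psi\in X$ this means
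\begin{equation}
\ip{\dd_if}{\psi}=\sum_{\rm elements}\int\psi\,\partial_if+\sum_{\rm faces}\int n_i\jump f\,\frac{\psi^++\psi^-}{2}.
\end{equation}
The $\dd_i$ are skew-adjoint on $L^2$, and they commute because the grid is a tensor product. Each couples only neighboring elements, has norm $\mathcal O(1/\Delta x)$ in $L^2$ and $L^\infty$, and is locally exact on polynomials of total degree $N$. Subtracting a local Taylor polynomial from $f$, or a local constant from $\lambda$, gives
\begin{gather}
\|\dd_if\|_\infty\le C\|f\|_{W^{1,\infty}},\qquad
\|\dd_if-\partial_if\|_\infty\le C\Delta x^r\|f\|_{W^{r+1,\infty}}\quad(r\le N),\label{eq:dcons}\\
\|\dd_i(\lambda f)-\lambda\,\dd_if\|\le C\|\lambda\|_{W^{1,\infty}}\|f\|.\label{eq:dcomm}
\end{gather}
Let $\Xd=\{B\in X^3:\dd\cdot B=0\}$. This space contains every discrete curl.

The unknown is $y=(\mu,v,G)\in X\times X^3\times\Xd$. It is \emph{admissible} if $\sigma^2>0$ on every closed element. Admissible states form an open convex set. The fluid state at each point is given by Eq.~\eqref{eq:dual} and the equation of state. The field $Z$ is the unique maximizer in
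\begin{equation}
\Phi_{\rm em}(v,G)=\max_{E\in (L^2)^3,\ B\in\Xd}\int\left[v\cdot(E\times B)+G\cdot B-\tfrac12Z\cdot\CC Z\right].
\end{equation}
Finding $Z$ is a linear problem. Its solution satisfies $e=B\times v$ pointwise, and $G$ is the projection of $H-v\times E$ onto $\Xd$. The function $\Phi_{\rm em}$ is smooth, and it is convex because it is a maximum of affine functions.

In vacuum, $P$ does not depend on $V$. To control the polynomials there we fix any $\varepsilon>0$ and use the convex potential
\begin{equation}
\Phi(y)=\int P+\Phi_{\rm em}+\varepsilon\left[\tfrac12\sss(\mu,\mu)+\int\Psi\right],
\end{equation}
where
\begin{equation}
\sss(\mu,m)=\sum_{\rm elements}\int\nabla\mu\cdot\nabla m+\sum_{\rm faces}\int\jump\mu\jump m,
\qquad \Psi=\sigma^{-6}-(-g_{tt})^{-3}.
\end{equation}
These terms add no matter: $\rho$ is exactly zero where $h<1$. Our error estimate is uniform as $\varepsilon\to0$, so $\varepsilon$ needs no tuning. Any $\varepsilon\le\Delta x^{2N}$ will do.

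For a test function $\phi=(m,\xi,\psi)$, the discrete conserved quantities are
\begin{equation}
\cU(\phi)=\ip{U}{(m,\xi)}+\ip{E\times B}{\xi}+\ip B\psi+\varepsilon\left[\sss(\mu,m)+\ip{\partial_v\Psi}{\xi}\right].
\end{equation}
This functional is a subgradient of $\Phi$ at $y$. The baryon mass is $M=\cU(1,0,0)=\int D$. The energy is
\begin{equation}
\cE=\cU(y)-\Phi(y)=\int\mathfrak e+\tfrac12\ip Z{\CC Z}
+\varepsilon\left[\tfrac12\sss(\mu,\mu)+\int(v\cdot\partial_v\Psi-\Psi)\right].
\label{eq:energy}
\end{equation}
Every term is nonnegative, since $\Psi$ is convex and vanishes at $v=0$. Moreover, concavity of $\sigma^2$ in $v$ gives
\begin{equation}
(v-\xi)\cdot\partial_v\Psi-\Psi\ge3\sigma^2(\xi)\,\sigma^{-8}-4\sigma^{-6}\ge c\,\sigma^{-8}-C
\label{eq:barrier}
\end{equation}
whenever $\sigma^2(\xi)$ is bounded below by a positive constant.

\subsection{Numerical fluxes}

For the fluid we use the Rusanov flux with the coordinate speed of light,
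\begin{equation}
\hat F=\tfrac12(F^{n,+}+F^{n,-})-\tfrac12c_n\jump U,\qquad c_n=\alpha\sqrt{\gamma^{nn}}+|\beta^n|.
\end{equation}
For the field we replace $\nabla$ by $\dd$ in Eq.~\eqref{eq:force} and define
\begin{equation}
\MM(Z)=e\,\dd\cdot E+(\dd\times e)\times E+(\dd\times H)\times B,\qquad
\cF_{\rm em}(Z;\phi)=\ip{\xi}{\MM(Z)}-\ip{\dd\times e}{\psi}.
\end{equation}
The spatial operator is
\begin{equation}
\cF(\phi)=\sum_{\rm elements}\int\left[F^i\cdot\partial_i(m,\xi)+S\cdot\xi\right]
+\sum_{\rm faces}\int\hat F\cdot\jump{(m,\xi)}+\cF_{\rm em}(Z;\phi).
\end{equation}
Both $\cU$ and $\cF$ depend on $\psi$ only through its projection onto $\Xd$.

\begin{lemma}\label{lem:F}
Every admissible state satisfies $\cF(y)\le0$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:chain}, the fluid volume terms sum to $-\sum\int\jump{Pv^n}$. By Lemma~\ref{lem:J}, $c_n\cJ^t\pm\cJ^n\ge0$. Apply Eq.~\eqref{eq:bregman} to the two traces, in both orders, to get
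\begin{equation}
(F^{n,-}+c_nU^-)\cdot\jump V\le\jump{Pv^n+c_nP},\qquad
(F^{n,+}-c_nU^+)\cdot\jump V\le\jump{Pv^n-c_nP}.
\end{equation}
Hence $\hat F\cdot\jump V\le\jump{Pv^n}$.

For any $Z$ with $e=B\times v$, we have $v\cdot e=0$ and $v\cdot\MM=-(\dd\times e)\cdot(v\times E)+(\dd\times H)\cdot e$. The discrete curl is symmetric, so
\begin{equation}
\cF_{\rm em}(Z;\phi)=0\quad\text{for }\xi=v,\ \psi=H-v\times E.
\label{eq:emid}
\end{equation}
The same calculation holds with $\nabla$ in place of $\dd$ for smooth fields.
\end{proof}

\subsection{Time stepping}

On the step $[t_n,t_{n+1}]$, let $\tau=(t-t_n)/\Delta t$ and let $\av$ denote the time average. We seek
\begin{equation}
y(t)=\frac{Y(t)}{1-\theta\tau},\qquad 0\le\theta\le\tfrac12,
\end{equation}
admissible throughout the closed step. Here $Y$ is a polynomial of degree $N+1$ in $t$ with values in $X\times X^3\times\Xd$, and $\theta$ is a single number. The new state is $y^{n+1}=y(t_{n+1})$. For all $\phi$ in the same space as $Y$ we require
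\begin{equation}
\Res(\phi):=\cU^{n+1}(\phi(t_{n+1}))-\cU^n(\phi(t_n))-\int_{t_n}^{t_{n+1}}\left[\cU(\partial_t\phi)+\cF(\phi)\right]dt=0.
\label{eq:scheme}
\end{equation}
The system is closed by the rule
\begin{equation}
\theta=0\ \text{ if }\ \av\cE<\cE^{n+1},\qquad
\theta=\tfrac12\ \text{ if }\ \av\cE>\cE^{n+1},
\label{eq:rule}
\end{equation}
with any $\theta$ allowed in case of equality. Mixed-phase densities, where they occur, are part of the unknown.

Fixing $\theta=0$ would give the usual space-time DG form~\cite{HM}, for which the energy argument controls only the ends of the step. Weighted Galerkin forms in time have been used for linear problems~\cite{FTW}. Rule~\eqref{eq:rule} lets us control the interior of the step while keeping both mass conservation and monotone energy.

\section{Results}
\label{sec:results}

\subsection{Solvability and stability}

The first theorem assumes no smoothness and no time step restriction.

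\begin{theorem}\label{thm:exist}
Let $\Delta x,\Delta t,\varepsilon>0$, and let $y^n$ be admissible with $M^n>0$. Then Eqs.~\eqref{eq:scheme} and~\eqref{eq:rule} have a solution. Every solution has $\rho\ge0$, $p\ge0$, subluminal velocity, and $\dd\cdot B=0$ everywhere. It satisfies $M^{n+1}=M^n$ and
\begin{equation}
(1-\vartheta)\cE^{n+1}+\vartheta\av\cE\le\cE^n\qquad\text{for all }\vartheta\in[0,\tfrac12].
\label{eq:stab}
\end{equation}
\end{theorem}

\begin{proof}
The pointwise properties hold by construction. Testing with $(1,0,0)$ gives mass conservation.

Since $\cU$ is a subgradient, $\cU(\partial_ty)=d\Phi(y)/dt$ for almost every $t$, and $\cU^n(y(t_n))-\Phi(y(t_n))\le\cE^n$. Insert $Y=(1-\theta\tau)y$ into the residual, integrate by parts, and use Lemma~\ref{lem:F}. For any admissible trial function this gives
\begin{equation}
\Res(Y)\ge(1-\theta)\cE^{n+1}+\theta\av\cE-\cE^n.
\label{eq:resY}
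\end{equation}
Rule~\eqref{eq:rule} says that $\theta$ maximizes $(1-\vartheta)\cE^{n+1}+\vartheta\av\cE$ over $\vartheta\in[0,\frac12]$. This proves Eq.~\eqref{eq:stab}.

We turn to existence. Constants in this part may depend on the grid, $\varepsilon$, and $y^n$. Choose $\Lambda$ with $\Lambda M^n\ge\cE^n+1$, and put $Y_*=(\Lambda(1-\tau),0,0)$. Then $\Res(Y_*)=\Lambda(\av M-M^n)$. Whenever the rule holds, Eq.~\eqref{eq:resY} therefore yields
\begin{equation}
\Res(Y-Y_*)\ge\av(\tfrac12\cE-\Lambda M)+1.
\label{eq:angle}
\end{equation}
We claim that the admissible pairs $(Y,\theta)$ for which the right side can be nonpositive lie in a compact set $\mathcal K$ of admissible pairs.

By Eq.~\eqref{eq:efl}, $M\le\varsigma\cE+C_\varsigma$ for every $\varsigma>0$. Such pairs therefore have $\av\cE\le C$ and $\av M\ge1/\Lambda$. In finite dimensions, Eq.~\eqref{eq:energy} then bounds $G$ and the difference between $\mu$ and its spatial mean. The velocity is bounded because it is subluminal. Also $\mu_+\le C(1+\mathfrak e)$, so the positive part of the mean of $\mu$ is bounded in $L^1(dt)$.

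That mean is a polynomial of fixed degree divided by $1-\theta\tau$. If it were unbounded along a sequence, a subsequence would tend to $-\infty$ at all but finitely many times. At each such time $M$ would eventually vanish. The bound $M\le\varsigma\cE+C_\varsigma$ would then force $\av M\to0$, a contradiction.

So $Y$ is bounded, and $\sigma^2$ is uniformly Lipschitz on each space-time element. By Eq.~\eqref{eq:barrier}, the space-time integral of $(\sigma^2)^{-4}$ is bounded. Since $|x|^{-4}$ is not locally integrable in four dimensions, $\sigma^2$ is bounded away from zero. This proves the claim.

Enlarge $\mathcal K$ to contain $\{Y_*\}\times[0,\frac12]$. Take a continuous cutoff $0\le\varpi(Y,\theta)\le1$, equal to one on $\mathcal K$ and compactly supported among the admissible pairs. Identify $\Res$ with a vector using any inner product. For real $\theta'$, let $\theta$ be the nearest point of $[0,\frac12]$, and consider
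\begin{equation}
(Y,\theta')\longmapsto\Big(\varpi\,(Y-\Res)+(1-\varpi)Y_*,\ \ \theta+\varpi\,(\av\cE-\cE^{n+1})\Big).
\end{equation}
This map has bounded range. It is set-valued only through the mixed-phase densities in the elements, on the faces, and at $t_{n+1}$. These enter affinely and range over convex weak-$*$ compact sets. Weak-$*$ limits of allowed densities remain allowed when $h$ converges uniformly, because $\rho(h)$ is monotone. The map thus has convex values and a closed graph, and Kakutani's theorem gives a fixed point.

At the fixed point, $\varpi\Res+(1-\varpi)(Y-Y_*)=0$. If $\varpi=0$, then $Y=Y_*$, where $\varpi=1$. So $\varpi>0$, and the second component shows that the rule holds. If $\varpi<1$, the pair lies outside $\mathcal K$ and Eq.~\eqref{eq:angle} gives $\Res(Y-Y_*)>0$. This contradicts the fixed-point equation. Hence $\varpi=1$ and $\Res=0$.
\end{proof}

\subsection{Convergence through the surface and phase boundaries}

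Bars now denote a weak solution of the equations of Sec.~\ref{sec:eq} on $[0,T]$ that conserves energy and has positive mass. Put $\delta f=f-\bar f$. We call the solution \emph{regular of order $r$}, for $1\le r\le N$, if the following hold.
\begin{itemize}
\item[(R1)] The fields $\bar\mu,\bar v,\bar Z,\CC\bar Z$ belong to $W^{r+1,\infty}([0,T]\times\Omega)$, and $\bar\mu$ and $\bar\sigma^2$ have positive lower bounds.
\item[(R2)] Each interface $\{\bar h=h_l\}$ moves with the fluid, that is, $\dot h=0$ there. The spatial gradient of $\bar h$ does not vanish on it.
\item[(R3)] The current has the form $\bar\jmath=\lambda\bar B+\bar Dk$, with $\lambda$ bounded and $k$ Lipschitz. The vector $k$ vanishes on the interfaces where the density jumps.
\end{itemize}
Outside the star, $\bar\mu$ and $\bar v$ are any extensions with $\bar h<1$ that are compatible with the field equations. At the surface, (R2) is the usual condition of nonzero effective gravity. Condition (R3) is automatic for a field confined to the interior away from the jumps. It also allows force-free and current-free exterior fields. The density itself need not be continuous. Examples are given in Sec.~\ref{sec:tov}.

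For initial data, interpolate $\bar\mu$ and $\bar v$ at the Gauss-Lobatto points. Write $\bar B(0)=B_c+\nabla\times A$, with $B_c$ constant and $A\in W^{r+1,\infty}$; the Coulomb gauge provides such an $A$. Set $B^0=B_c+\dd\times A$, determine $E^0$ from $e^0=B^0\times v^0$, and let $G^0$ be the projection of $H^0-v^0\times E^0$.

\begin{theorem}\label{thm:error}
Let the exact solution be regular of order $r$, and put $\Delta=\Delta x^r+\Delta t^r+\varepsilon^{1/2}$. There are $C,\Delta_0>0$, depending only on that solution, the metric, the equation of state, $T$, and $N$, with the following property. If $\Delta\le\Delta_0$, every solution of the method satisfies
\begin{equation}
\|\delta\rho\|_{L^1}+\|\delta U\|_{L^1}+\|\delta E\|+\|\delta B\|+\Big(\int\eta\Big)^{1/2}\le C\Delta
\end{equation}
at every $t_n\le T$. No relation between $\Delta t$ and $\Delta x$ is required.
\end{theorem}

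\begin{proof}
We write $\lesssim$ and $\mathcal O$ for bounds whose constants are of the kind stated. Put $\bar G=\bar H-\bar v\times\bar E$ and $\bar y=(\bar\mu,\bar v,\bar G)$. Let $\phi=(m,\xi,\psi)$ be the continuous Gauss-Lobatto interpolant of $\bar y$ of degree $N$. The first two components are interpolated in space and time, and $\psi$ in time only. We may test with $\psi$ because only its projection enters the method. Standard interpolation bounds give
\begin{equation}
\|\phi-\bar y\|_{W^{1,\infty}}\lesssim\Delta,\qquad \|\nabla m\|_\infty+\|\partial_t\nabla m\|_\infty\lesssim1.
\label{eq:interp}
\end{equation}
At each time we measure the error by
\begin{equation}
\cN=\int\eta+\|\delta Z\|^2+\varepsilon\left[\sss(\mu,\mu)+\int\sigma^{-8}\right]+\Delta^2.
\end{equation}
Let $\cL=\cU(\partial_t\phi)+\cF(\phi)$. The fluid face terms vanish because $m$ and $\xi$ are continuous. Define $\bar\cU$, $\bar\cE$, and $\bar\cL$ from the exact solution, with $\varepsilon=0$ and $\nabla$ in place of $\dd$. Then $\bar\cE$ is constant and $d\bar\cU(\phi)/dt=\bar\cL$. Steps 1--3 show that
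\begin{equation}
|\cL-\bar\cL|\lesssim\cN\qquad\text{for every admissible state, however far from }\bar y.
\label{eq:key}
\end{equation}

\emph{Step 1: errors in the density and fluxes.}
By (R2), a Lipschitz function that vanishes on $\{\bar h=h_l\}$ is $\mathcal O(|\bar h-h_l|)$. Also, at each time the set $\{|\bar h-h_l|<s\}$ has volume $\mathcal O(s)$.

Write $\rho=\rho_c(h)+\sum_ld_l\chi_l$. Here $\rho_c$ is nondecreasing and locally Lipschitz, and the sum runs over the jumps $d_l>0$. The phase fraction $\chi_l\in[0,1]$ is zero for $h<h_l$ and one for $h>h_l$. The quantity $Q$ splits accordingly into nonnegative parts. The jump at $h_l$ contributes $d_l|\bar h-h_l||\delta\chi_l|$. Hence
\begin{equation}
|\bar h-h_l||\delta\chi_l|\lesssim\eta,\qquad
\int|\delta\chi_l|\lesssim\inf_{s>0}\,(s+\cN/s)\lesssim\cN^{1/2}.
\label{eq:chi}
\end{equation}

Let $\hat h=2\max\bar h$. Where $h>\hat h$, Lemma~\ref{lem:J} gives $\eta\ge\rho hW^2/8\gtrsim1$. There all numerical and exact fluid fluxes and sources are $\mathcal O(\eta)$.

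Where $h\le\hat h$, the function $\rho_c$ is Lipschitz, so its part of $Q$ is at least a constant times $|\delta\rho_c|^2$. There $\rho$ is bounded, and $\rho h$ and $p$ are Lipschitz functions of $\rho$. Furthermore $|u-\bar u|\lesssim|z|$ and $\rho|z|^2\le2\eta$. In both regions we obtain
\begin{equation}
|\delta\rho|+|\delta F^a|+|\delta S|\lesssim\eta^{1/2}+\eta+\sum_l|\delta\chi_l|,
\qquad\text{so}\qquad
\int\left(|\delta\rho|+|\delta F^a|+|\delta S|\right)\lesssim\cN^{1/2}+\cN.
\label{eq:L1}
\end{equation}

By (R3), $|k|\lesssim|\bar h-h_l|$ for each jump. We also have $u^t\delta v^i=z^i-z^t\bar v^i$ and $\bar B\times\delta v=\delta e-\delta B\times v$, with $v$ bounded. It follows that
\begin{equation}
|k||\delta D|+D|\delta v|\lesssim\eta^{1/2}+\eta,\qquad
|\bar B\times\delta v|\lesssim\min(1,|\delta Z|).
\label{eq:aux}
\end{equation}

\emph{Step 2: fluid terms.}
By Eqs.~\eqref{eq:interp} and~\eqref{eq:L1}, replacing $\phi$ by $\bar y$ in the fluid part of $\cL-\bar\cL$ costs $\mathcal O(\cN)$. Now subtract Eq.~\eqref{eq:master} for the exact state from the same equation for the numerical state. By Lemma~\ref{lem:J}, the terms containing $\cJ^a$, $\rho(W-1)$, $\rho(hW-\bar h)z$, and $\rho hzz$ are $\mathcal O(\eta)$. What remains is
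\begin{equation}
\sqrt{-g}\,\bar\sigma\left(\dot h\,\delta\rho+\Theta\,\delta p+\rho z^bR_b\right).
\label{eq:remain}
\end{equation}

The first two terms are $\mathcal O(\eta)$ where $h>\hat h$. Elsewhere we compare
\begin{equation}
\dot h\,\delta\rho+\Theta\,\delta p=\int_{\bar\rho}^{\rho}\left[\dot h+\kappa(s)\Theta\right]ds
\qquad\text{with}\qquad
Q=\int_{\bar\rho}^{\rho}\left[h(s)-\bar h\right]ds.
\label{eq:Qint}
\end{equation}
The last integrand has the sign of $\rho-\bar\rho$. It therefore suffices to show that $|\dot h+\kappa(s)\Theta|\lesssim|h(s)-\bar h|$.

Inside the star and off the interfaces, mass conservation reads $\dot h+\bar\kappa\Theta=0$. If $h(s)$ and $\bar h$ lie in the same open interval of (E2), the bound follows because $\kappa$ is Lipschitz there. Otherwise some $h_l$ lies in the closed interval between them, and $|\dot h|\lesssim|\bar h-h_l|\le|h(s)-\bar h|$. If $\kappa$ has a positive limit from above at $h_l$, mass conservation forces $\Theta=0$ on that interface, so $\Theta$ obeys the same bound. The only other case is that $h_0$ is the sole breakpoint between them and $\nu\ge1$. Then $\bar h\le1$ and $\kappa(s)\lesssim h(s)-1\le h(s)-\bar h$. Thus $\dot h\,\delta\rho+\Theta\,\delta p=\mathcal O(\eta)$ in all cases.

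Consider the last term of Eq.~\eqref{eq:remain}. Since $\bar u^bR_b=0$, we have $z^bR_b=u^t\delta v^jR_j$. In the star the Euler equation is $\sqrt{-g}\,\bar\rho R_j=\bar f_j=\bar D(k\times\bar B)_j$. So the Lipschitz field $\bar\sigma R_j-(k\times\bar B)_j$ vanishes in the star and is $\mathcal O(1-\bar h)$ outside. Outside the star, Eq.~\eqref{eq:Qint} gives $Q\ge\rho(1-\bar h)$, and hence $\rho|z|(1-\bar h)\lesssim\eta$. The last term is therefore $D\,\delta v\cdot(k\times\bar B)+\mathcal O(\eta)$.

By Eq.~\eqref{eq:aux}, we may replace $D$ by $\bar D$ here at a cost $\mathcal O(\eta+|\delta Z|^2)$. We conclude that
\begin{equation}
(\cL-\bar\cL)_{\rm fluid}=\ip{\bar f}{\delta v}+\mathcal O(\cN).
\label{eq:fluidfinal}
\end{equation}

\emph{Step 3: electromagnetic terms.}
These are $\ip{E\times B}{\partial_t\xi}+\ip B{\partial_t\psi}+\cF_{\rm em}(Z;\phi)$. We expand them in powers of $\delta Z$.

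At order zero, the discrete and exact expressions differ by the integral of $\phi$ against a field of size $\mathcal O(\Delta)$, by Eq.~\eqref{eq:dcons}. By Eq.~\eqref{eq:emid}, this difference vanishes when $\phi$ is replaced by $\bar y$. It is therefore $\mathcal O(\Delta^2)$.

At order two, $\ip{\delta E\times\delta B}{\partial_t\xi}=\mathcal O(\cN)$, and we must bound $\ip{\xi}{\MM(\delta Z)}$. Since $\dd\cdot\delta B=-\dd\cdot\bar B=\mathcal O(\Delta)$, we may add $\delta H\,\dd\cdot\delta B$ to $\MM(\delta Z)$ at a cost $\mathcal O(\cN)$. Dropping the $\delta$'s, the $j$th component of the result is
\begin{equation}
(e_j\dd_iE^i+E^i\dd_ie_j)+(H_j\dd_iB^i+B^i\dd_iH_j)-Z\cdot\dd_j(\CC Z).
\end{equation}
Pair this with $\xi^j$. By skew-adjointness, each parenthesis becomes a commutator of the form~\eqref{eq:dcomm}. Up to another such commutator, the last term is $-\ip Z{\dd_j(\xi^j\CC Z)}$. Because $\CC$ is symmetric, this equals $-\frac12\ip Z{[\dd_j,\xi^j\CC]Z}$. All these terms are $\mathcal O(\|\delta Z\|^2)$.

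At order one, move each $\dd$ off $\delta Z$. Then replace $\phi$ by $\bar y$ and $\dd$ by $\nabla$. By Eqs.~\eqref{eq:dcons} and~\eqref{eq:interp}, this costs $\mathcal O(\Delta\|\delta Z\|)$. The term containing $\bar v\cdot\bar e$ vanishes. Maxwell's equations give the remaining coefficients:
\begin{align}
\delta e:&\quad \bar q\bar v+\nabla\times(\bar E\times\bar v)-\nabla\times\bar G=-\partial_t\bar E-\bar\jmath,\notag\\
\delta H:&\quad \nabla\times(\bar B\times\bar v)=-\partial_t\bar B,\notag\\
\delta E:&\quad \bar B\times\partial_t\bar v+\bar v\times(\nabla\times\bar e)=\partial_t\bar e,\notag\\
\delta B:&\quad \partial_t\bar v\times\bar E+\partial_t\bar G+\bar v\times(\nabla\times\bar H)=\partial_t\bar H+\bar v\times\bar\jmath.
\end{align}
The time derivatives cancel because $\CC$ is symmetric and independent of time. We are left with
\begin{equation}
-\ip{\bar\jmath}{\delta e-\delta B\times\bar v}=-\ip{\bar\jmath}{B\times\delta v}
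=-\ip{\bar f}{\delta v}+\ip{\delta B}{\bar\jmath\times\delta v}.
\end{equation}
The vector $\bar\jmath\times\delta v$ is bounded. By (R3) and Eq.~\eqref{eq:aux}, it is also $\mathcal O(|\delta Z|+\eta^{1/2}+\eta)$. Hence it is $\mathcal O(|\delta Z|+\eta^{1/2})$, and the last term is $\mathcal O(\cN)$. The term $-\ip{\bar f}{\delta v}$ cancels the leading term of Eq.~\eqref{eq:fluidfinal}.

Finally, the $\varepsilon$ terms in $\cU(\partial_t\phi)$ are $\mathcal O(\cN)$, by Eq.~\eqref{eq:interp} and $|\partial_v\Psi|\lesssim\sigma^{-8}$. This proves Eq.~\eqref{eq:key}.

\emph{Step 4: time stepping.}
Define
\begin{equation}
\cR=\cE-\bar\cE-\cU(\phi)+\bar\cU(\phi)+C_0\Delta^2.
\end{equation}
Leave aside the $\varepsilon$ terms and the last term, and replace $\phi$ by $\bar y$. By Eq.~\eqref{eq:bregman}, the result is
\begin{equation}
\int\left[\sqrt{-g}\,\bar\sigma\cJ^t+\tfrac12\delta Z\cdot\CC\,\delta Z-\bar v\cdot(\delta E\times\delta B)\right].
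\end{equation}
This is comparable to $\int\eta+\|\delta Z\|^2$, because $\cJ$ is causal and $\bar v$ is uniformly subluminal. The replacement costs $\mathcal O(\Delta\cN^{1/2}+\Delta\cN)$, by Eq.~\eqref{eq:L1}. By Eq.~\eqref{eq:barrier}, the $\varepsilon$ terms of $\cR$ are comparable to those of $\cN$, up to $\mathcal O(\varepsilon)$. For large $C_0$ and small $\Delta$, we thus have $\cN\lesssim\cR\lesssim\cN$.

For $\vartheta\in[0,\frac12]$, the function $(1-\vartheta\tau)\phi$ has degree $N+1$ in time. Use it in Eq.~\eqref{eq:scheme} and in the exact weak form, and combine the results with Eq.~\eqref{eq:stab}. By Eq.~\eqref{eq:key},
\begin{equation}
(1-\vartheta)\cR^{n+1}+\vartheta\av\cR\le\cR^n+\int_{t_n}^{t_{n+1}}|\cL-\bar\cL|\,dt\le\cR^n+C_1\Delta t\av\cR.
\end{equation}
This holds for every such $\vartheta$. For small $\Delta t$ we may take $\vartheta=C_1\Delta t$, which cancels the averages. Hence $\cR^{n+1}\le\cR^n/(1-C_1\Delta t)$, and $\cR^n\le e^{2C_1T}\cR^0$.

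Initially $|\delta h|+|\delta v|+|\delta Z|\lesssim\Delta$, so $\eta=Q+\mathcal O(\Delta^2)$. Also $Q\le|\delta\rho||\delta h|$. Here $\delta\rho$ is bounded, and it is $\mathcal O(\Delta)$ outside a set of volume $\mathcal O(\Delta)$. The $\varepsilon$ terms are $\mathcal O(\varepsilon)$. So $\cR^0\lesssim\Delta^2$, and therefore $\cN\lesssim\Delta^2$ at every $t_n\le T$. Equation~\eqref{eq:L1} completes the proof.
\end{proof}

Equation~\eqref{eq:chi} also locates the discontinuities. For each density jump, the volume assigned to the wrong phase is $\mathcal O(\Delta)$. With $r=N$, $\Delta t\propto\Delta x$, and $\varepsilon\le\Delta x^{2N}$, the jump is thus placed to within $\mathcal O(\Delta x^N)$ on average, on a grid that takes no account of it.

\subsection{Comparison with piecewise polynomial densities}

A DG density, limited or not, is a polynomial on each element. In the DG-FD hybrid method, the reconstructed density is a polynomial on each subcell. The following bound applies to both, whatever the order of the FD scheme.

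\begin{theorem}\label{thm:barrier}
Let $\bar\rho$ be the density at a fixed time of a regular star lying in the interior of the box, and fix a degree $d$. There is $c>0$ such that, for small $\Delta x$, every function $\rho_{\rm poly}$ that is a polynomial of total degree at most $d$ on each cell of a uniform Cartesian grid satisfies
\begin{equation}
\|\rho_{\rm poly}-\bar\rho\|_{L^1}\ge c\,\Delta x^{\nu+1}.
\end{equation}
\end{theorem}

\begin{proof}
At a point of the surface that maximizes $x^1+x^2+x^3$, the normal is $(1,1,1)/\sqrt3$. A small fixed patch around this point crosses at least $c\Delta x^{-2}$ vertical columns of cells. In each, some cell center is within vertical distance $\Delta x/2$ of the patch. Since $1/(2\sqrt3)<0.3$, that center is within $0.3\Delta x$ of a surface point $x_*$. The ball of radius $\Delta x/5$ about $x_*$ then lies in the cell.

On this ball, put $\zeta=(x-x_*)/\Delta x$. As $\Delta x\to0$, the difference between $\Delta x^{-\nu}\bar\rho$ and $\varrho(1)(\nabla\bar h(x_*)\cdot\zeta)_+^\nu$ tends to zero in $L^1(d\zeta)$, uniformly in $x_*$. For $\nu=0$ the latter is a step function. It vanishes on exactly half of the ball, so it has positive $L^1$ distance from the polynomials of degree $d$. The distance is uniformly positive, by rotation invariance and (R2). Each cell therefore contributes at least $c\Delta x^{\nu+3}$, and summing gives the result.
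\end{proof}

The limit is second order for $\Gamma=2$ and first order for a self-bound star. Theorem~\ref{thm:error} exceeds both once $N\ge3$, with the same $\mathcal O(\Delta x^{-3})$ scaling of the number of unknowns per step. Theorem~\ref{thm:barrier} concerns the density profile that a method represents. It does not restrict the accuracy of individual grid values or integrated quantities.

\subsection{TOV star}
\label{sec:tov}

A TOV star has $\beta=0$, $\bar v=0$, and constant $\bar\mu=\alpha\bar h$. It therefore lies exactly in our discrete space. As in~\cite{Deppe}, we add a magnetic field and evolve on the fixed metric. The next result is a discrete form of the energy-Casimir argument for stellar stability~\cite{Rein}.

\begin{corollary}\label{cor:tov}
Start from a TOV star with any field $B^0\in\Xd$, and let $\cE_{\rm mag}$ be the initial magnetic energy. Measure $\eta$ relative to the TOV star. For all $\Delta x,\Delta t,\varepsilon>0$ and at every step,
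\begin{equation}
\int\alpha\sqrt\gamma\,\eta+\tfrac12\ip Z{\CC Z}\le\cE_{\rm mag}.
\label{eq:tov}
\end{equation}
For $p=K\rho^2$ this implies $\int\alpha\sqrt\gamma\,(\rho-\bar\rho)^2\le2\cE_{\rm mag}/K$. An unmagnetized TOV star is preserved exactly.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:exist}, $\cE-\bar\mu M+\int\bar P$ does not increase. By Eq.~\eqref{eq:bregman}, it equals the left side of Eq.~\eqref{eq:tov} plus the $\varepsilon$ terms of $\cE$. Those terms are nonnegative and vanish initially, as does $\eta$. For the polytrope, Eq.~\eqref{eq:Qint} gives $Q\ge K(\rho-\bar\rho)^2$, and $\eta\ge Q/2$.
\end{proof}

The corollary applies to the star of~\cite{Deppe}, with $B^0$ the discrete curl of its vector potential. It excludes secular loss of the equilibrium on any grid and over any length of time.

Theorem~\ref{thm:error} applies to this test once the cutoff in the vector potential is made smooth. Where the density is positive and the equation of state is smooth with subluminal sound speed, the equations are symmetrizable hyperbolic and have finite propagation speed~\cite{RS,Anile}. For a positive time the solution is therefore smooth in the interior and equal to the TOV star near the surface. It is regular of every order during that time.

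There are also regular solutions with moving discontinuities. For a timelike Killing field $\Xi$, the flow $\bar u=\Xi/|\Xi|$, $\bar h={\rm const}/|\Xi|$ solves the Euler equations for any cold equation of state. In anti-de~Sitter spacetime, take $\Xi$ to be the image of $\partial_t$ under an isometry that displaces the origin. This gives a star that oscillates across the grid, carrying its surface and phase boundaries with it. The metric and the extensions can be made periodic far from the star. If the central enthalpy is not a breakpoint, the solution is regular of every order for all time. An interior magnetic field can be added for a positive time, as above.

\section{Conclusions}

We have shown that a polynomial basis can resolve density discontinuities inside a DG element, at any order, when the polynomials describe the dual variables. The method always has a physical solution and keeps a magnetized TOV star near equilibrium indefinitely. It converges at order $N$ through moving surfaces and phase boundaries, where a piecewise polynomial density, including that of the DG-FD hybrid method, has a fixed order barrier.

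These results have definite limits. They assume a cold equation of state and a stationary metric. The discontinuities covered by Theorem~\ref{thm:error} move with the fluid. For flows with shocks we prove only Theorem~\ref{thm:exist}, so we make no claim against the hybrid method on the shock tests of~\cite{Deppe}. The rate is set by the regularity $r$ of the exact flow. That regularity can drop when waves cross a phase boundary, or reach a place where the metric is not smooth, such as the surface of the background star. We do not prove that the discrete solution is unique, although our estimates hold for every solution.

The method has not been implemented. It is implicit and globally coupled, and small $\varepsilon$ may make the vacuum equations poorly conditioned. An implementation will also need quadrature adapted to the level sets of $h$, for which high-order rules exist~\cite{Saye}. Measuring its cost, and adding thermal effects and a dynamical spacetime, are the natural next steps.

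\end{document}
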